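\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bdy}{\partial}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\from}{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

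\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
\newcommand{\refcor}[1]{Corollary~\ref{Cor:#1}}
\newcommand{\refdef}[1]{Definition~\ref{Def:#1}}
\newcommand{\refsec}[1]{Section~\ref{Sec:#1}}
\newcommand{\refex}[1]{Example~\ref{Ex:#1}}

\title[Classifying rod packings and their complements]{Classifying rod packings in the 3-torus \\ and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K32, 57K35 (primary); 11H06, 52C35, 57Z15 (secondary).}

\begin{document}

\begin{abstract}
A rod packing is a link of closed geodesics in the flat $3$-torus. We classify all rod packings up to isotopy, by an explicit invariant made from linking numbers. We then prove an analogue of the Gordon--Luecke theorem: for any number $n\geq 3$ of rods and almost every choice of their directions, a rod packing is determined by its complement among all links in the $3$-torus. For these packings the hyperbolic structure is a complete invariant, and all of its isometries come from crystallographic symmetries. Any two inequivalent hyperbolic packings are distinguished by their complements in a large enough cell.
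\end{abstract}

\maketitle

\section{Introduction}

Many crystals are built from straight chains of atoms or polyhedra. O'Keeffe and Andersson~\cite{OA} described such a crystal by the periodic family of lines along which its chains run, and called this a rod packing. The most symmetric examples were listed by O'Keeffe \emph{et~al}~\cite{OK}. Dividing space by a lattice of periods turns a rod packing into a link in the $3$-torus $\TT^3$ whose components are closed geodesics.

Hui and Purcell~\cite{HP} proposed to classify rod packings through the geometry of their complements, and found the first hyperbolic families. Hui~\cite{Hui} then decided exactly which complements are hyperbolic, and Do, Hui, and Purcell~\cite{DHP} estimated their volumes. This work leaves two basic questions open. When are two rod packings the same link? And can a packing be recovered from its complement, that is, from its hyperbolic structure? Rodr\'iguez-Migueles~\cite[Question~5.1]{RM} has asked for a characterisation of the homeomorphism types of rod complements beyond the case of three rods.

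In this paper, we answer the first question for all packings and the second for almost all. The answer to the first uses the \emph{linking class} $\Lk(\calR)$ of a packing $\calR$. This is a list of integers, one for each pair of non-parallel rods, taken modulo an explicit lattice; see \refdef{Linking}.

\begin{named}{\refthm{Isotopy}}
Let $\calR=R_1\cup\dots\cup R_n$ and $\calR'=R'_1\cup\dots\cup R'_n$ be rod packings in which $R_i$ and $R'_i$ have the same direction for each $i$. The following are equivalent.
\begin{enumerate}
\item An ambient isotopy of $\TT^3$ takes each $R_i$ to $R'_i$.
\item $\Lk(\calR)=\Lk(\calR')$.
\item A path of rod packings takes each $R_i$ to $R'_i$.
\end{enumerate}
\end{named}

We also count the isotopy classes with given directions, and show that each hyperbolic class has a canonical representative displaying all of its topological symmetry.

The second question is harder. Knots in the $3$-sphere are determined by their complements~\cite{GL}, but links are not, and there are infinitely many inequivalent packings of five rods with the same hyperbolic complement (\refex{Twist}). Our main result is that this behaviour is rare. Say that $n\geq 3$ directions are \emph{in general position} if every three are linearly independent. In \refdef{Diffuse} we give an explicit inequality on the direction vectors, and call directions satisfying it \emph{diffuse}.

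\begin{named}{\refthm{Complement}}
Let $\calR$ be a packing of $n\geq 3$ rods whose directions are in general position. Suppose that $n\leq 5$, or that the directions are diffuse. Then every homeomorphism from the exterior of $\calR$ to the exterior of a link $L\subset\TT^3$ extends to a homeomorphism of $\TT^3$ taking $\calR$ to $L$.
\end{named}

\begin{named}{\refthm{Density}}
Let $\varepsilon>0$ and $n\geq 3$. Among the $n$-tuples of primitive integer vectors in $[-H,H]^3$, the proportion that are not diffuse is $O_\varepsilon(n^3H^{-1+\varepsilon})$.
\end{named}

The link $L$ is not assumed to be a rod packing, and nothing is assumed about the positions of the rods. Together with \refthm{Isotopy}, this classifies the complements of these packings up to homeomorphism, and it identifies their isometry groups (\refcor{Complete}). General position cannot be weakened to the absence of parallel rods (\refex{Hesse}). We do not know whether general position alone is enough when $n\geq 6$.

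To prove \refthm{Complement}, we suppose that a nontrivial surgery on $\calR$ gives $\TT^3$. Homology shows that it alters at least six rods. A torus in the surgered manifold then contains a long band, which runs along a definite fraction of some rod without being pierced by the others. The geometry of numbers shows that there is no such band when the directions are diffuse.

The restrictions on directions disappear if we may enlarge the unit cell. Write $\calR^{[N]}$ for the preimage of $\calR$ in $\RR^3/N\ZZ^3$.

\begin{named}{\refthm{Supercell}}
Let $\calR$ and $\calR'$ be hyperbolic rod packings. For every sufficiently large $N$, the complements of $\calR^{[N]}$ and $\calR'^{[N]}$ are homeomorphic if and only if a homeomorphism of $\TT^3$ takes $\calR$ to $\calR'$.
\end{named}

Finally, we return to crystallography. \refthm{Diagonals} shows that the packings $\Gamma$, $^+\Omega$, $^+\Sigma$ of~\cite{OK} and their mirror images are, up to isotopy, the only packings of four rods along the four diagonals of the cubic cell.

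The closest earlier work is that of Rodr\'iguez-Migueles~\cite{RM}. He showed by homology that homeomorphisms between complements of at most three independent rods preserve meridians, and \reflem{Homology} extends his argument. His Theorem~1.2 also asserts that the directions of three independent rods determine their complement. \refex{Directions} shows that this part needs correction: the linking class must be added. Yoshida~\cite{Yos} proved that isotopic weaves in the thickened torus are isotopic through weaves, which is a $2$-periodic counterpart of \refthm{Isotopy}. Kotorii, Mahmoudi, Matsumoto, and Yoshida~\cite{KMMY} showed that links in $\TT^3$ with isotopic lifts to a finite cover are isotopic; we reprove a special case in \refthm{Supercell}.

Several of our tools have familiar sources. The sign of a pair of skew lines is classical~\cite{VD}, and linking numbers in $\TT^3$ are studied in~\cite{Bou, KY}. Our canonical representatives are analogous to the equilibrium placements of crystal nets~\cite{DFO}. Counting parallel arcs of intersection is a standard method in Dehn surgery~\cite{GLi}.

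\subsection{Organization}
\refsec{Prelim} fixes notation and defines the linking class. \refsec{Isotopy} contains the isotopy classification. In \refsec{Canonical} we construct canonical representatives and prove \refthm{Supercell}. Theorems~\ref{Thm:Complement} and~\ref{Thm:Density} are proved in \refsec{Complement}. \refsec{Examples} treats the crystallographic packings and other examples.

\section{Preliminaries}\label{Sec:Prelim}

We write $\TT^3=\RR^3/\ZZ^3$. Links and surfaces are tame, and homeomorphisms may reverse orientation.

\begin{definition}
A \emph{rod} with \emph{direction} $v$ is the image in $\TT^3$ of a line $p+\RR v$, where $v\in\ZZ^3$ is primitive. A \emph{rod packing}, or \emph{packing}, is a union $\calR=R_1\cup\dots\cup R_n$ of disjoint rods. The \emph{lines} of $\calR$ are the components of its preimage in $\RR^3$. The \emph{exterior} $M(\calR)$ is obtained from $\TT^3$ by removing thin round open tubes $N(R_i)$ about the rods. We write $\mu_i$ for the meridian slope on $\bdy N(R_i)$.

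Two links are \emph{equivalent} if a homeomorphism of $\TT^3$ takes one to the other. A packing is \emph{hyperbolic} if its complement has a complete hyperbolic metric of finite volume.
\end{definition}

A direction is defined up to sign; we fix one sign for each parallel class of rods. Links with homeomorphic complements have homeomorphic exteriors~\cite{Edw}, so we pass freely between the two. Choosing $t\in\ZZ^3$ primitive with $t\cdot v_i\neq 0$ for every direction $v_i$ shows that $M(\calR)$ fibres over the circle with fibre a punctured torus. Hence $M(\calR)$ is irreducible and boundary-irreducible.

We will use the following results.

\begin{theorem}[Hui~\cite{Hui}]\label{Thm:Hui}
A packing is hyperbolic if and only if its directions span $\RR^3$, and no rod can be translated onto another along a straight path that avoids the remaining rods.
\end{theorem}

In particular, packings in general position are hyperbolic.

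\begin{theorem}[Waldhausen~\cite{Wal}, Mostow--Prasad~\cite{Pra}]\label{Thm:Rigidity}
Every homeomorphism of $\TT^3$ is isotopic to the element of $\GL(3,\ZZ)$ that it induces on $\pi_1(\TT^3)$. Every homeomorphism between orientable cusped hyperbolic $3$-manifolds of finite volume is isotopic to an isometry, and such a manifold has finite isometry group.
\end{theorem}

\subsection{The linking class}
Fix directions $v_1,\dots,v_n$. Let $E$ be the set of pairs $i<j$ for which $v_i$ and $v_j$ are not parallel. For such a pair, let $n_{ij}$ be the primitive integer vector that is a positive multiple of $v_i\times v_j$. Define a linear map
\[
\Phi=(\phi_{ij})\from(\RR^3)^n\to\RR^E,\qquad \phi_{ij}(p_1,\dots,p_n)=n_{ij}\cdot(p_i-p_j).
\]
Let $R_i$ be the image of $p_i+\RR v_i$. For $z\in\ZZ^3$, the lines $p_i+\RR v_i$ and $p_j+z+\RR v_j$ meet exactly when $\phi_{ij}(p)=n_{ij}\cdot z$. Thus $R_i$ and $R_j$ are disjoint exactly when $\phi_{ij}(p)\notin\ZZ$.

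\begin{definition}\label{Def:Linking}
The \emph{linking class} of the packing $\calR$ with base points $p=(p_1,\dots,p_n)$ is
\[
\Lk(\calR)=\bigl(\lfloor\phi_{ij}(p)\rfloor\bigr)_{ij\in E}\ \in\ \ZZ^E/\Phi(\ZZ^{3n}).
\]
The \emph{chamber} of $p$ is the open convex set
\[
C(p)=\{q\in(\RR^3)^n:\ \lfloor\phi_{ij}(p)\rfloor<\phi_{ij}(q)<\lfloor\phi_{ij}(p)\rfloor+1\ \text{ for all } ij\in E\}.
\]
\end{definition}

Sliding $p_i$ along its line does not change $\Phi(p)$. Moving it to another lift of $R_i$ adds an element of $\Phi(\ZZ^{3n})$. So $\Lk(\calR)$ does not depend on the base points.

The \emph{sign} of two skew lines $p+\RR v$ and $p'+\RR v'$ is the sign of $\det(v,v',p-p')$. The integer $\lfloor\phi_{ij}(p)\rfloor$ carries the same information as the signs of $p_i+\RR v_i$ with all the lines $p_j+z+\RR v_j$.

\begin{lemma}\label{Lem:Kernel}
Suppose the directions span $\RR^3$. Then the kernel $K$ of $\Phi$ is spanned by the translations $(u,\dots,u)$ and the slides $(0,\dots,v_i,\dots,0)$. Hence $\Phi$ has rank $2n-3$, and the image $C(p)/K$ of each chamber in $\RR^{3n}/K$ is a bounded open convex polytope.
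\end{lemma}

\begin{proof}
Translations and slides lie in $K$ and span a space of dimension $n+3$. Conversely, suppose $\Phi(q)=0$, and number the directions so that $v_1,v_2,v_3$ are independent. The first three lines meet in pairs and are not coplanar, so they are concurrent. After a translation and slides, $q_1=q_2=q_3=0$. Each $q_i$ is then orthogonal to $v_i\times v_a$ for $a=1,2,3$. These vectors span $v_i^\perp$, so $q_i\in\RR v_i$. Finally, $\Phi$ embeds $C(p)/K$ in a unit cube.
\end{proof}

\section{Isotopy classes of rod packings}\label{Sec:Isotopy}

An isotopy of a packing may bend and tangle the rods. This section shows that nothing is gained by doing so.

\begin{theorem}\label{Thm:Isotopy}
Let $\calR=R_1\cup\dots\cup R_n$ and $\calR'=R'_1\cup\dots\cup R'_n$ be rod packings in which $R_i$ and $R'_i$ have the same direction for each $i$. The following are equivalent.
\begin{enumerate}
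\item An ambient isotopy of $\TT^3$ takes each $R_i$ to $R'_i$.
\item $\Lk(\calR)=\Lk(\calR')$.
\item A path of rod packings takes each $R_i$ to $R'_i$.
\end{enumerate}
\end{theorem}

The direction of a rod is its homology class, so isotopic packings always have the same directions.

\begin{lemma}\label{Lem:Sign}
Let $f_u$, $u\in[0,1]$, be an ambient isotopy from $\calR$ to $\calR'$, and let $\tilde f_u$ be its lift to $\RR^3$ with $\tilde f_0$ the identity. If $\ell$ and $\ell'$ are non-parallel lines of $\calR$, then $\tilde f_1(\ell)$ and $\tilde f_1(\ell')$ have the same sign as $\ell$ and $\ell'$.
\end{lemma}

\begin{proof}
Write $\ell=p+\RR v$ and $\ell'=p'+\RR v'$. Let $W=\RR^3/(\ZZ v+\ZZ v')$, and let $o\in W$ be the image of the origin. The level sets of the function $\det(v,v',\cdot)$ make $W$ a product of a torus and a line. Since $\tilde f_u$ commutes with $\ZZ^3$, the formula
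\[
G_u(s,s')=\tilde f_u(p+sv)-\tilde f_u(p'+s'v')
\]
defines a homotopy of maps $(\RR/\ZZ)^2\to W$. It avoids $o$, because $\tilde f_u(\ell)$ and $\tilde f_u(\ell')$ are disjoint and are invariant under $\ZZ v$ and $\ZZ v'$ respectively.

The map $G_0$ is a homeomorphism onto a level torus, whose level has the sign of $\ell$ and $\ell'$. The map $G_1$ has image in a level torus whose level has the sign of $\tilde f_1(\ell)$ and $\tilde f_1(\ell')$. Take the ray from $o$ in the line factor that crosses the image of $G_0$. It is properly embedded in $W\setminus\{o\}$ and has intersection number $\pm1$ with $G_0$, hence with $G_1$. So the two level tori lie on the same side of $o$.
\end{proof}

\begin{proof}[Proof of \refthm{Isotopy}]
Assume (1). Choose base points $p_i$ for $\calR$, and base points $p'_i\in\tilde f_1(p_i+\RR v_i)$ for $\calR'$. By \reflem{Sign}, the numbers $\phi_{ij}(p)-n_{ij}\cdot z$ and $\phi_{ij}(p')-n_{ij}\cdot z$ have the same sign for all $z\in\ZZ^3$. As $n_{ij}$ is primitive, $\lfloor\phi_{ij}(p)\rfloor=\lfloor\phi_{ij}(p')\rfloor$. This gives (2).

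Assume (2). After adding integer vectors to the base points $p'$ of $\calR'$, we have $p'\in C(p)$. A point of $C(p)$ defines a packing unless two parallel rods coincide. The points where this happens form a locally finite union of affine subspaces of codimension two. Their complement in the open convex set $C(p)$ is path connected, which gives (3).

Finally, (3) implies (1) by isotopy extension.
\end{proof}

Combining this with \refthm{Rigidity} gives the classification up to equivalence.

\begin{corollary}\label{Cor:Equivalence}
Packings $\calR$ and $\calR'$ are equivalent if and only if there is $A\in\GL(3,\ZZ)$ such that, after renumbering the rods, $A(\calR)$ and $\calR'$ have the same directions and the same linking class. \qed
\end{corollary}

When the directions span $\RR^3$ there are only finitely many candidates for $A$, so this is a finite computation in integer linear algebra.

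We can also count the classes, by the usual method for toric arrangements~\cite{ERS}. For $S\subset E$, let $m(S)$ be the greatest common divisor of the minors of size $2n-3$ of the integer matrix with rows $\phi_{ij}$, $ij\in S$. Set $m(S)=0$ if this matrix has rank less than $2n-3$.

\begin{proposition}\label{Prop:Count}
If $v_1,\dots,v_n$ span $\RR^3$, the number of isotopy classes of numbered packings with these directions is $\sum_{S\subset E}(-1)^{|S|+1}m(S)$.
\end{proposition}

\begin{proof}
By \reflem{Kernel}, $Q=\RR^{3n}/(K+\ZZ^{3n})$ is a torus of dimension $2n-3$. Each $\phi_{ij}$ descends to a homomorphism $Q\to\RR/\ZZ$. Let $U$ be the complement of the union of their kernels. By \refthm{Isotopy}, the components of $U$ correspond to the isotopy classes. Each is an embedded copy of a polytope $C(p)/K$, since a bounded set is preserved by no nonzero translation. As $2n-3$ is odd, the compactly supported Euler characteristic of $U$ is minus the number of classes.

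By inclusion and exclusion, this Euler characteristic is $\sum_S(-1)^{|S|}\chi(Q_S)$, where $Q_S\subset Q$ is the common kernel of the $\phi_{ij}$ with $ij\in S$. If $Q_S$ has positive dimension then $\chi(Q_S)=0=m(S)$. Otherwise $Q_S$ is finite, of order $m(S)$ by the Smith normal form.
\end{proof}

\section{Canonical placements and symmetry}\label{Sec:Canonical}

Throughout this section, packings are hyperbolic. A \emph{placement} of $\calR$ assigns to each line $\ell$ of $\calR$ a parallel line $\ell^\sharp$, equivariantly under $\ZZ^3$, so that every non-parallel pair remains skew and keeps its sign. Placements up to translation are exactly the points of the polytope $C(p)/K$. The \emph{canonical placement} $\ell\mapsto\ell^*$ is the centre of mass of this polytope. It is defined up to translation, and we fix a representative.

\begin{lemma}\label{Lem:NoCollision}
In a placement of a hyperbolic packing, distinct lines remain distinct. Thus every placement is a packing isotopic to $\calR$.
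\end{lemma}

\begin{proof}
Suppose $\ell\neq\ell'$ but $\ell^\sharp=\ell'^\sharp$. Then $\ell$ and $\ell'$ have a common direction $v$, and they have the same sign with every line not parallel to $v$. So no such line meets the flat strip between them. Replacing $\ell'$ by the line of $\calR$ in this strip nearest to $\ell$, we may assume the open strip misses all lines.

Lift the strip to the universal cover $\mathbb{H}^3$ of the complement. Its two ends run into distinct cusps, because $\ell\neq\ell'$. Translation by $v$ lifts to a nontrivial deck transformation that preserves the lifted strip, and so fixes both cusps. This is impossible, since a parabolic element has only one fixed point at infinity. The last statement follows from \refthm{Isotopy}.
\end{proof}

Write $\calR^*$ for the packing given by the canonical placement. An \emph{affine symmetry} of a packing is a map $x\mapsto Ax+b$ of $\TT^3$, with $A\in\GL(3,\ZZ)$, that preserves it.

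\begin{theorem}\label{Thm:Canonical}
Let $\calR$ and $\calR'$ be hyperbolic packings.
\begin{enumerate}
\item Let $f$ be a homeomorphism of $\TT^3$ with $f(\calR)=\calR'$. Let $\tilde f$ be a lift, and let $A\in\GL(3,\ZZ)$ be the induced matrix. There is a unique $b\in\RR^3$ with $(\tilde f\ell)^*=A\ell^*+b$ for all lines $\ell$ of $\calR$.
\item On $\TT^3\setminus\calR^*$, every homeomorphism of the pair $(\TT^3,\calR^*)$ is isotopic to exactly one affine symmetry. The affine symmetries of $\calR^*$ form a finite group of isometries of some flat metric on $\TT^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $A^{-1}f$ is isotopic to the identity, so by \reflem{Sign} the assignment $\ell\mapsto A^{-1}\tilde f\ell$ preserves signs. Hence the rule $(\tilde f\ell)^\sharp=A\ell^\sharp$ is a bijection from placements of $\calR$ to placements of $\calR'$. It induces an affine isomorphism of polytopes, which preserves centres of mass. This gives $b$. It is unique, because no nonzero translation preserves two non-parallel lines.

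(2) We may assume $\calR=\calR^*$ and $\ell^*=\ell$. By (1), after composing with an affine symmetry, a given homeomorphism has a lift that commutes with $\ZZ^3$ and preserves every line. On the complement it is isotopic to an isometry $\iota$, of some finite order $k$. We show $k=1$.

The isometry $\iota$ acts affinely on the cusp tori and preserves meridians. Coning over meridian discs extends it to a homeomorphism of $\TT^3$ of order $k$. Lifting the isotopy shows that $\iota$ has a lift $\tilde\iota$ to $\RR^3$ that commutes with $\ZZ^3$ and preserves every line. In particular $\iota$ preserves orientation. The deck translation $\tilde\iota^{\,k}$ preserves every line, so it is trivial. The average $\frac1k\sum_{r=0}^{k-1}\tilde\iota^{\,r}$ therefore descends to a map $\TT^3\to\TT^3$ that is homotopic to the identity and factors through $\TT^3/\langle\iota\rangle$. Its degree is both equal to one and divisible by $k$, so $k=1$.

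If an affine symmetry is isotopic to the identity on the complement, then it has a lift that commutes with $\ZZ^3$ and preserves every line. So it is the identity. This proves uniqueness, and shows that the affine symmetries inject into the finite mapping class group of the complement. Averaging an inner product gives the flat metric.
\end{proof}

Thus two hyperbolic packings are equivalent exactly when their canonical placements are affinely equivalent.

\begin{theorem}\label{Thm:Supercell}
Let $\calR$ and $\calR'$ be hyperbolic rod packings. For every sufficiently large $N$, the complements of $\calR^{[N]}$ and $\calR'^{[N]}$ are homeomorphic if and only if a homeomorphism of $\TT^3$ takes $\calR$ to $\calR'$.
\end{theorem}

\begin{proof}
A homeomorphism of $\TT^3$ lifts to $\RR^3/N\ZZ^3$, which gives one direction.

For the other, consider a cusp torus of $\TT^3\setminus\calR$, of area $a$, with meridian $\mu$ and a longitude $\lambda$. Directions are primitive, so each cusp torus above it has lattice generated by $\mu$ and $N\lambda$. Every slope other than $\mu$ then has length at least $Na/|\mu|$. For large $N$, the meridian is thus the unique shortest slope on every cusp of $\calR^{[N]}$, and likewise for $\calR'^{[N]}$. By \refthm{Rigidity}, a homeomorphism of complements preserves meridians, and so $\calR^{[N]}$ and $\calR'^{[N]}$ are equivalent.

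Now take canonical placements with respect to the lattice $N\ZZ^3$. By \refthm{Canonical}(1) they are related by an affine map, whose linear part preserves $N\ZZ^3$ and so lies in $\GL(3,\ZZ)$. For $z\in\ZZ^3$, translation by $z$ preserves $\calR^{[N]}$. So there is $b$ with $(\ell+z)^*=\ell^*+b$ for all $\ell$. Iterating $N$ times gives $Nb=Nz$, so $b=z$. Hence the canonical placement of $\calR^{[N]}$ is $\ZZ^3$-equivariant, and is a placement of $\calR$. The same holds for $\calR'$. The affine map descends to $\TT^3$, and \reflem{NoCollision} completes the proof.
\end{proof}

\section{Rod packings are determined by their complements}\label{Sec:Complement}

We now stay in the given unit cell, where meridians can no longer be recognised by their length.

\begin{definition}\label{Def:Diffuse}
Let $v_1,\dots,v_n$ be directions in general position. Set
\begin{align*}
\Delta&=\max|\det(v_i,v_j,v_k)|,\\
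\rho&=\min\ \max(1,|\xi\cdot v_i|)\,\max(1,|\xi\cdot v_j|).
\end{align*}
Both range over distinct indices $i,j,k$, and the minimum also ranges over all nonzero $\xi\in\ZZ^3$ with $\xi\cdot v_k=0$. The directions are \emph{diffuse} if they are in general position and $\rho>21\,\Delta^{2/3}$.
\end{definition}

For fixed $i,j,k$, the minimum is the Zaremba index of a plane lattice, a quantity from the theory of numerical integration~\cite[Chapter~5]{Nie}. Both $\Delta$ and $\rho$ are invariant under $\GL(3,\ZZ)$. Any three or more members of a diffuse family are diffuse. The goal of this section is the following.

\begin{theorem}\label{Thm:Complement}
Let $\calR$ be a packing of $n\geq 3$ rods whose directions are in general position. Suppose that $n\leq 5$, or that the directions are diffuse. Then every homeomorphism from the exterior of $\calR$ to the exterior of a link $L\subset\TT^3$ extends to a homeomorphism of $\TT^3$ taking $\calR$ to $L$.
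\end{theorem}

For slopes $s=(s_1,\dots,s_n)$ on the boundary tori of an exterior $M$, write $M(s)$ for the Dehn filling. We must show that only the meridians give $\TT^3$.

\subsection{Surgeries on few rods}

\begin{lemma}\label{Lem:Homology}
Let $M$ be the exterior of $n\geq1$ rods whose directions span a space of dimension $r$, and suppose $s_i\neq\mu_i$ for every $i$. Then $b_1(M(s))\leq n+3-2r$. If $r=3$, then $M$ contains no closed orientable surface that is non-separating in $M(s)$.
\end{lemma}

\begin{proof}
Use rational coefficients. The pair $(\TT^3,M)$ gives an exact sequence
\[
0\to H^1(\TT^3)\to H^1(M)\to\QQ^n\to H^2(\TT^3).
\]
The middle map evaluates a class on the meridians. The last map sends the basis vectors to the Poincar\'e duals of the directions, so it has rank $r$. Thus $V=H^1(\TT^3)$ has codimension $n-r$ in $H^1(M)$.

The space $V'=H^1(M(s))$ consists of the classes in $H^1(M)$ that vanish on every $s_i$. In $H_1(\TT^3)$, the slope $s_i$ is a nonzero multiple of $v_i$. So $V\cap V'$ is the annihilator of the directions, and has dimension $3-r$. Hence $\dim V'\leq(3-r)+(n-r)$.

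A closed surface in $M$ that is non-separating in $M(s)$ is dual to a nonzero class in $V'$. This class vanishes on $\bdy M$, so it lies in $V\cap V'$. That is impossible when $r=3$.
\end{proof}

\subsection{A long band}\label{Sec:Band}

We introduce some terminology for a packing in general position. Given distinct indices $j$ and $k$, let $t\in\ZZ^3$ be a primitive vector orthogonal to $v_j$ and $v_k$. Call $t\cdot x$ the \emph{height} of $x\in\RR^3$. Lifts of $R_j$ and $R_k$ are horizontal. For $i\neq j,k$, the rod $R_i$ gains height
\[
m_i=|t\cdot v_i|\geq 1
\]
in one period. A \emph{slab} is the region between two horizontal planes, and its \emph{width} is the difference of their heights.

Let $\ell$ and $\ell'$ be non-horizontal lines of $\calR$. We say they are \emph{separated} in a slab $\Sigma$ if there is a lift $\lambda$ of $R_j$ or $R_k$ in the interior of $\Sigma$ such that $\ell$ and $\ell'$ meet the horizontal plane containing $\lambda$ on opposite sides of $\lambda$.

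\begin{proposition}\label{Prop:Band}
Let $M$ be the exterior of $n\geq 6$ rods in general position. Suppose that $s_i\neq\mu_i$ for every $i$, and that $M(s)\cong\TT^3$. Then there are distinct indices $i,j,k$ for which one of the following holds, with heights defined by $j$ and $k$.
\begin{enumerate}
\item $m_i\leq 9$.
\item There are a slab $\Sigma$ of width at least $m_i/9-1$, a lift $\ell$ of $R_i$, and a non-horizontal line $\ell'\neq\ell$ of the packing, such that $\ell$ and $\ell'$ are not separated in $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Two essential surfaces.}
Among the non-separating tori in $M(s)$ that meet the filling solid tori in meridian discs, choose $\widehat S$ with the least number $m$ of such discs. Let $S=\widehat S\cap M$. By \reflem{Homology}, $m>0$.

The surface $S$ is incompressible. Indeed, $\widehat S$ is incompressible, because $\TT^3$ has no non-separating sphere. So the boundary of a compressing disc for $S$ would bound a disc in $\widehat S$ meeting the filling solid tori. Exchanging the two discs would give a homologous torus with smaller $m$.

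Let $R_j$ and $R_k$ be two rods whose tubes carry the fewest components of $\bdy S$. Since $n\geq 6$, together they carry at most $m/3$. Define heights using $j$ and $k$. Choose $c$ so that the torus $\{t\cdot x\equiv c \bmod 1\}$ misses the thin tubes about $R_j$ and $R_k$, and let $F$ be its intersection with $M$. For $i\neq j,k$, the boundary of $F$ includes $m_i$ meridians of $R_i$. The surface $F$ becomes a fibre when $R_j$ and $R_k$ are filled back in, so it is incompressible.

In an irreducible manifold bounded by tori, a connected orientable incompressible surface is boundary-incompressible unless it is an annulus. So $S$ and $F$ are both boundary-incompressible. Isotope $S$ so that height is strictly monotonic along $\bdy S$ on the tubes other than those of $R_j$ and $R_k$. Then $\bdy S$ and $\bdy F$ meet minimally. By the usual innermost circle and outermost arc arguments, we may assume that no circle of $S\cap F$ bounds a disc in $S$, and that every arc of $S\cap F$ is essential in both surfaces. Since $s_i\neq\mu_i$, each component of $\bdy S$ on $\bdy N(R_i)$ meets $\bdy F$ at least $m_i$ times, for $i\neq j,k$.

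\textbf{Step 2: Counting bands.}
As $\chi(S)=-m$, the arcs of $S\cap F$ fall into at most $3m$ families of parallel arcs in $S$. Each family spans a rectangle in $S$, possibly a single arc, which we call a \emph{band}. A band has two \emph{ends} on $\bdy S$, so there are at most $6m$ ends in total. At least $2m/3$ components of $\bdy S$ lie on tubes other than those of $R_j$ and $R_k$. One of these components, say on $\bdy N(R_i)$, therefore contains at most nine ends. Some band $B$ with an end there has $r\geq m_i/9$ arcs. If $r=1$ then (1) holds, so assume $r\geq2$.

Lift $B$ to an embedded rectangle $\widetilde B\subset\RR^3$. One end lies on the tube about a lift $\ell$ of $R_i$. Height is monotonic along this end, so the $r$ arcs lie in consecutive planes of the family $\{t\cdot x\in c+\ZZ\}$. The band meets these planes nowhere else. Hence $\widetilde B$ lies in a slab $\Sigma$ of width $r-1$, and meets $\bdy\Sigma$ exactly in its first and last arcs. The other end of $\widetilde B$ lies on the tube about a non-horizontal line.

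\textbf{Step 3: Two lines that are not separated.}
For distinct non-horizontal lines $\ell$ and $\ell'$, let $\gamma(\ell,\ell')$ be the loop that runs up $\ell\cap\Sigma$, across the top of $\Sigma$, down $\ell'\cap\Sigma$, and back across the bottom. Suppose that a horizontal line $\lambda$ separates $\ell$ from $\ell'$ in $\Sigma$. Projecting along $\lambda$, we see that this loop winds once around $\lambda$. So it is enough to find $\ell'$ such that $\gamma(\ell,\ell')$ is null-homotopic in $\RR^3\setminus\lambda$, for every lift $\lambda$ of $R_j$ or $R_k$ in $\Sigma$.

\emph{Case 1: The other end of $\widetilde B$ lies on the tube about a line $\ell'\neq\ell$.} Push the ends of $\widetilde B$ across their tubes onto $\ell$ and $\ell'$, and straighten the first and last arcs within their planes. This is a homotopy from $\bdy\widetilde B$ to $\gamma(\ell,\ell')$ that misses $\lambda$. Since $\widetilde B$ also misses $\lambda$, we are done.

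\emph{Case 2: Both ends lie on the tube about $\ell$.} The ends cut the annulus $\bdy N(\ell)\cap\Sigma$ into two strips. Adding either strip to $\widetilde B$ gives a properly embedded annulus in $\Sigma$, disjoint from all lines. Choose the strip so that the lower boundary of this annulus bounds a disc $D$ in the bottom plane containing the point of $\ell$. The first arc of $B$ is essential in $F$, so $D$ also contains a point of another line $\ell'$.

The annulus, the disc $D$, and the corresponding disc in the top plane form an embedded sphere. It bounds a ball $U\subset\Sigma$. The lines $\ell$ and $\ell'$ enter $U$ through $D$, and can leave only through the top disc. So $\gamma(\ell,\ell')$ can be homotoped into $U$ by moving it within $\bdy\Sigma$. The line $\lambda$ is unbounded and misses $\bdy U$, so it misses $U$. Again we are done.
\end{proof}

\subsection{Separating lines}

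We use the following form of the flatness theorem.

\begin{theorem}[Hurkens~\cite{Hur}]\label{Thm:Flatness}
Let $\Lambda$ be a lattice in $\RR^2$, and let $P$ be a convex body whose interior misses some translate of $\Lambda$. There is a nonzero linear functional, integral on $\Lambda$, that maps $P$ to an interval of length at most $1+2/\sqrt3<2.16$.
\end{theorem}

\begin{proposition}\label{Prop:Separate}
Suppose the directions of $\calR$ are diffuse. Let $i,j,k$ be distinct, with heights defined by $j$ and $k$. Then $m_i>9261$. Moreover, if $\ell$ is a lift of $R_i$ and $\ell'\neq\ell$ is a non-horizontal line of $\calR$, then $\ell$ and $\ell'$ are separated in every slab of width at least $m_i/10$.
\end{proposition}

\begin{proof}
Taking $\xi=t$ in \refdef{Diffuse} gives
\begin{equation}\label{Eqn:Sizes}
\rho\leq m_i\leq|\det(v_i,v_j,v_k)|\leq\Delta,
\end{equation}
and this holds for all distinct indices. Then $\rho>21\rho^{2/3}$, so $\Delta\geq m_i\geq\rho>21^3=9261$.

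Suppose $\ell$ and $\ell'$ are not separated in a slab of width at least $m_i/10$. Fix $p\in\ell$, and give the point $p+xv_j+yv_k+zv_i$ the coordinates $(x,y,z)$. Then $\ell$ is the $z$-axis, and $\ell'$ consists of the points $(X(z),Y(z),z)$ for affine functions $X$ and $Y$. The slab contains all points whose $z$-coordinate lies in some closed interval $J$ of length $1/10$. We claim that
\begin{equation}\label{Eqn:Close}
|X(z)|<93/\rho\quad\text{and}\quad|Y(z)|<93/\rho\qquad\text{for all }z\in J.
\end{equation}

Let $w$ be the maximum of $|X|$ on $J$, and assume $w>0$. Project along $v_k$ to the $(x,z)$-plane. The lifts of $R_k$ project to a translate of the lattice $\Lambda$ that is the image of $\ZZ^3$. The functionals integral on $\Lambda$ are exactly
\[
(x,z)\mapsto(\xi\cdot v_j)\,x+(\xi\cdot v_i)\,z,\qquad\text{where }\xi\in\ZZ^3\text{ and }\xi\cdot v_k=0.
\]
The maximum $w$ is attained at an endpoint of $J$, and $X$ has slope at most $20w$ in absolute value. So the region over $J$ between the graphs $x=0$ and $x=X(z)$ contains a triangle with a side of length $w$ in the $x$-direction and a side of length $1/20$ in the $z$-direction. No lift of $R_k$ projects to the interior of this triangle, as it would separate $\ell$ from $\ell'$.

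By \refthm{Flatness}, there is a nonzero $\xi\in\ZZ^3$ with
\[
\xi\cdot v_k=0,\qquad|\xi\cdot v_j|\,w<2.16,\qquad|\xi\cdot v_i|/20<2.16.
\]
Thus $|\xi\cdot v_i|\leq43$. Since $\rho>43$, the definition of $\rho$ gives $|\xi\cdot v_j|\geq\rho/43$. Hence $w<2.16\cdot43/\rho<93/\rho$. Exchanging $j$ and $k$ gives the bound on $Y$, which proves~\eqref{Eqn:Close}.

\textbf{Case 1:} $\ell'$ is a lift of $R_i$. Then $X$ and $Y$ are constant, and $\ell'=\ell+u$ for some $u\in\ZZ^3$ of the form $Xv_j+Yv_k+Zv_i$. The integer vector $\eta=u\times v_i$ is nonzero and orthogonal to $v_i$. By~\eqref{Eqn:Close},
\[
|\eta\cdot v_j|\leq|Y|\Delta<93\Delta/\rho\quad\text{and}\quad|\eta\cdot v_k|\leq|X|\Delta<93\Delta/\rho.
\]
As $93\Delta/\rho\geq1$, the definition of $\rho$ gives $\rho\leq(93\Delta/\rho)^2$. So $\rho^3\leq8649\,\Delta^2$, whereas diffuse directions satisfy $\rho^3>9261\,\Delta^2$.

\textbf{Case 2:} $\ell'$ is a lift of $R_l$ with $l\neq i,j,k$. By Cramer's rule and~\eqref{Eqn:Sizes}, the slope of $X$ has absolute value
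\[
\frac{|\det(v_l,v_k,v_i)|}{|\det(v_j,v_k,v_l)|}\geq\frac{\rho}{\Delta}.
\]
By~\eqref{Eqn:Close}, $X$ changes by less than $186/\rho$ across $J$. So $\rho^2<1860\,\Delta$. But $\rho^2>441\,\Delta^{4/3}>9261\,\Delta$, since $\Delta^{1/3}>21$.

Both cases give a contradiction.
\end{proof}

\subsection{The complement theorem}

\begin{proof}[Proof of \refthm{Complement}]
Pull back the meridians of $L$ to slopes $s_i$ on $\bdy M(\calR)$. Filling along these gives $\TT^3$. Let $I$ be the set of indices with $s_i\neq\mu_i$. If $I$ is empty, the homeomorphism extends over the solid tori and takes cores to cores, as required.

Suppose $I$ is nonempty. Filling the boundary tori outside $I$ gives the exterior $M$ of the rods $R_i$ with $i\in I$. This has a filling homeomorphic to $\TT^3$ in which no slope is a meridian. By general position, the directions of these rods span a space of dimension $r=\min(3,|I|)$. \reflem{Homology} gives $3\leq|I|+3-2r$, which forces $|I|\geq6$. This finishes the proof when $n\leq5$.

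Otherwise the directions indexed by $I$ are diffuse. Apply \refprop{Band} to $M$. By \refprop{Separate} we have $m_i>9261$, so its first alternative fails, and $m_i/9-1\geq m_i/10$. Then its second alternative contradicts \refprop{Separate}.
\end{proof}

\begin{corollary}\label{Cor:Complete}
Let $\calR$ be as in \refthm{Complement}.
\begin{enumerate}
\item A rod packing $\calR'$ has complement homeomorphic to that of $\calR$ if and only if, for some $A\in\GL(3,\ZZ)$ and after renumbering, $A(\calR)$ and $\calR'$ have the same directions and linking class.
\item The isometry group of the hyperbolic manifold $\TT^3\setminus\calR$ is isomorphic to the group of affine symmetries of $\calR^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \refthm{Complement} and \refcor{Equivalence}. For (2), the isometry group is the mapping class group of the complement. By \refthm{Complement}, every mapping class comes from a homeomorphism of the pair $(\TT^3,\calR^*)$. Now apply \refthm{Canonical}(2).
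\end{proof}

\subsection{Almost all directions are diffuse}

\begin{theorem}\label{Thm:Density}
Let $\varepsilon>0$ and $n\geq 3$. Among the $n$-tuples of primitive integer vectors in $[-H,H]^3$, the proportion that are not diffuse is $O_\varepsilon(n^3H^{-1+\varepsilon})$.
\end{theorem}

\begin{proof}
We use Katznelson's theorem~\cite{Kat} that, for $H\geq2$, the number of singular $3\times3$ integer matrices with entries in $[-H,H]$ is $O(H^6\log H)$.

Call an integer matrix $G$ with entries in $[-H,H]$ \emph{bad} if it is singular, or if some nonzero integer combination of its rows has the form
\[
w=(\alpha,\beta,0),\qquad\text{with }\max(1,|\alpha|)\max(1,|\beta|)\leq70H^2.
\]
We always have $\Delta\leq6H^3$, so $21\Delta^{2/3}\leq70H^2$. Hence if an $n$-tuple is not diffuse, then for some distinct $i,j,k$ the matrix with columns $v_i,v_j,v_k$ is bad. A proportion bounded away from zero of the integer vectors in $[-H,H]^3$ are primitive. So it suffices to show that there are $O_\varepsilon(H^{8+\varepsilon})$ bad matrices.

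The singular ones are few enough. Let $G$ be bad and nonsingular, with rows $r_1,r_2,r_3$, and write $w=\xi_1r_1+\xi_2r_2+\xi_3r_3$. At the cost of a factor of three, assume $\xi_1\neq0$. Then
\[
\det(w,r_2,r_3)=\xi_1\det G
\]
is a nonzero integer of size $O(H^4)$. By the divisor bound, fixing $w$, $r_2$ and $r_3$ leaves $O_\varepsilon(H^{\varepsilon/2})$ possible values of $\det G$.

Two choices of $r_1$ that give the same determinant differ by an integer vector $u\in[-2H,2H]^3$ with $\det(u,r_2,r_3)=0$. So the number of $r_1$ giving any one value is at most the number of such $u$. Summed over $r_2$ and $r_3$, the number of such $u$ is $O(H^6\log H)$ by Katznelson's theorem. Finally, there are $O(H^2\log H)$ possibilities for $w$. Multiplying these bounds gives $O_\varepsilon(H^{8+\varepsilon})$.
\end{proof}

\section{Rod packings from crystallography, and other examples}\label{Sec:Examples}

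\subsection{Rods along the diagonals of a cube}

Consider the directions
\[
v_1=(1,1,1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1),\quad v_4=(1,-1,-1).
\]
Three of the invariant cubic packings of~\cite{OK} consist of one rod in each of these directions. Their base points, as recorded in~\cite[Section~3]{HP}, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & p_1 & p_2 & p_3 & p_4\\ \hline
\Gamma & (\frac18,0,\frac14) & (\frac38,\frac34,0) & (\frac78,\frac14,0) & (\frac38,\frac14,0)\\
{}^+\Omega & (\frac13,\frac23,0) & (\frac23,\frac23,0) & (\frac23,\frac13,0) & (\frac13,\frac13,0)\\
{}^+\Sigma & (\frac13,\frac23,0) & (\frac16,\frac23,0) & (\frac23,\frac56,0) & (\frac56,\frac56,0)
\end{array}
\]
Hui and Purcell distinguished their complements by computing volumes. We recover this by hand, and show that there are no further examples.

\begin{theorem}\label{Thm:Diagonals}
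There are exactly five isotopy classes of packings with directions $v_1,v_2,v_3,v_4$. They are represented by $\Gamma$, $^+\Omega$, $^+\Sigma$, and the mirror images of the last two, and these are their canonical placements. Their complements form exactly three hyperbolic manifolds.
\end{theorem}

\begin{proof}
Here $n_{ij}=\frac12v_i\times v_j$. Since $v_1+v_2+v_3+v_4=0$, the six functions $\phi_{ij}$ sum to zero. By \reflem{Kernel}, the image of $\Phi$ is the whole hyperplane of vectors with sum zero.

For fixed $i$, the three vectors $\frac12v_i\times v_j$ with $j\neq i$ sum to zero, and any two are a basis of $\ZZ^3\cap v_i^\perp$. So moving $p_i$ by integer vectors can add any three integers with sum zero to the three coordinates of $\Phi$ that involve $i$. Hence $\Phi(\ZZ^{12})$ consists of all integer vectors with sum zero. The linking class is therefore equivalent to the single integer
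\[
\kappa=-\sum_{i<j}\lfloor\phi_{ij}(p)\rfloor=\sum_{i<j}\bigl(\phi_{ij}(p)-\lfloor\phi_{ij}(p)\rfloor\bigr),
\]
which takes exactly the values $1,\dots,5$.

The polytope of placements is $\{y\in(0,1)^6:\sum y_{ij}=\kappa\}$, where $y_{ij}$ is the fractional part of $\phi_{ij}$. Its centre of mass has every coordinate equal to $\kappa/6$. From the table, all six fractional parts equal $\frac12$ for $\Gamma$, $\frac13$ for $^+\Omega$, and $\frac56$ for $^+\Sigma$. These are thus the canonical placements with $\kappa=3$, $2$ and $5$. The map $x\mapsto-x$ replaces $\kappa$ by $6-\kappa$, which gives the other two.

A matrix $A\in\GL(3,\ZZ)$ that permutes the four directions must permute the vectors $v_i$ up to one common sign. It then permutes the $\phi_{ij}$ and multiplies them by $\det A$. So it takes $\kappa$ to $\kappa$ or $6-\kappa$, and the last statement follows from \refcor{Complete}.
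\end{proof}

\subsection{Directions and volume are not complete invariants}

\begin{example}\label{Ex:Directions}
Take the directions $(1,0,0)$, $(0,1,0)$ and $(1,1,k)$, with $k\geq1$. Then $n_{12}=(0,0,1)$, $n_{13}=(0,-k,1)$ and $n_{23}=(k,0,-1)$. The map $\Phi$ is onto $\RR^3$, and $\Phi(\ZZ^9)$ is the lattice defined by $\phi_{12}-\phi_{13}-\phi_{23}\equiv0\bmod k$. So there are exactly $k$ isotopy classes. At most $48$ matrices permute three independent directions. By \refcor{Complete}, these three directions give at least $k/48$ pairwise non-homeomorphic complements.
\end{example}

\begin{example}\label{Ex:Volume}
Three disjoint rods parallel to the coordinate vectors $e_1,e_2,e_3$ have complement homeomorphic to that of the Borromean rings~\cite{HP}. For a prime $q$ and nonzero residues $a,b$ modulo $q$, let
\[
\Lambda_{a,b}=\{x\in\ZZ^3:\ x_1+ax_2+bx_3\equiv0\bmod q\}.
\]
The three rods lift to three rods in $\RR^3/\Lambda_{a,b}$, with directions $qe_1,qe_2,qe_3$. All $(q-1)^2$ complements have $q$ times the volume of the Borromean rings complement. By \refcor{Complete}, two of them are homeomorphic only if their lattices differ by a signed permutation of the coordinates. So at least $(q-1)^2/48$ non-homeomorphic complements of three rods share one volume.
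\end{example}

\subsection{The need for general position}

In both examples below, four rods lie in distinct horizontal tori $\TT^2\times\{z\}$, and a fifth rod is vertical. The first uses annular twisting, as in~\cite{DHP, RM}.

\begin{example}\label{Ex:Twist}
For $k\geq0$, let $\calR_k$ have horizontal rods with directions $(1,0)$, $(k,1)$, $(1,0)$, $(0,1)$ at heights $0,\frac14,\frac12,\frac34$. Place the first and third over the same curve $c\subset\TT^2$. These packings are hyperbolic by \refthm{Hui}.

Let $P$ be the punctured torus obtained by removing from $\TT^2$ the point under the vertical rod. Let $\tau$ be a Dehn twist of $P$ supported very near $c$. Apply $\tau^k$ to every level of $P\times[0,\frac12]$, and the identity elsewhere. This is discontinuous only inside the tubes about the first and third rods. For the appropriate sign of $\tau$, it takes the second rod of $\calR_0$ to a simple closed curve in $P\times\{\frac14\}$ in the class $(k,1)$. Such a curve is isotopic in $P$ to a straight one. So all the $\calR_k$ have homeomorphic exteriors. For $k\geq1$ they are pairwise inequivalent, since the largest determinant of three of their directions has absolute value $k$.
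\end{example}

\begin{example}\label{Ex:Hesse}
For $v\in\ZZ^2$ primitive, the Dehn twist $T_v$ acts on $\ZZ^2$ by $x\mapsto x+\det(v,x)\,v$. We have the classical relation
\[
T_{(1,0)}^3\,T_{(1,-1)}^3\,T_{(0,1)}^3\,T_{(1,1)}^3=
\begin{pmatrix}1&3\\0&1\end{pmatrix}
\begin{pmatrix}4&3\\-3&-2\end{pmatrix}
\begin{pmatrix}1&0\\-3&1\end{pmatrix}
\begin{pmatrix}-2&3\\-3&4\end{pmatrix}=I.
\]
Stack horizontal rods with these four directions in this order, and add a vertical rod. No two rods are parallel, so the packing is hyperbolic. Perform $\pm1/3$ surgery on each horizontal rod, using the framing given by its horizontal torus. With appropriate signs, the result is a torus bundle whose monodromy is the product above or its inverse, so it is $\TT^3$. Thus the exterior has a homeomorphism to another link exterior in $\TT^3$ that does not preserve meridians, and the conclusion of \refthm{Complement} fails.
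\end{example}

\end{document}
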